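# Instability and oscillations for a free boundary problem modeling the growth of a biofilm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wanner–Gujer biofilm model with one active species, inert biomass, Monod kinetics and quadratic detachment. We ask whether its positive stationary solution is unique and stable, and show that both properties fail when the bulk substrate concentration is large. Near an explicit value of the detachment coefficient there are arbitrarily many positive stationary solutions. Above this value the stationary solution is unique and spectrally stable. Below it the solution is again unique, but if the rate of endogenous respiration is positive, it is unstable on a wide range of detachment coefficients. At the lower end of this range we construct solutions whose thickness is periodic in time.

## 1. Introduction

The model of Wanner and Gujer [14] is the standard one-dimensional description of a bacterial film growing on a wall; see the review [8]. It couples transport equations for the components of the biomass with diffusion equations for the substrates, in an interval whose length is unknown. Its stationary solutions are used to predict the performance of biofilm reactors, so it matters whether they are unique and stable.

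In this paper we study the basic case of one active species, inert biomass and one growth-limiting substrate:

$$f_t+(uf)_z=[r(S)-b-k]f\quad\text{for } 0<z<L(t),\tag{1.1}$$

$$g_t+(ug)_z=kf,\qquad f+g=1\quad\text{for } 0<z<L(t),\tag{1.2}$$

$$S_{zz}=r(S)f\quad\text{for } 0<z<L(t),\qquad S_z(0,t)=0,\qquad S(L(t),t)=B,\tag{1.3}$$

$$u(0,t)=0,\qquad L'(t)=u(L(t),t)-\delta L(t)^2.\tag{1.4}$$

Here $L$ is the thickness of the film, $f$ and $g$ are the volume fractions of active and inert biomass, $u$ is the biomass velocity, and $S$ is the substrate concentration. The growth rate is the Monod function
$$r(S)=\frac{\mu S}{1+S}.$$
Concentrations are measured in units of the half-saturation constant, and the unit of length absorbs the diffusivity and the yield. The constants $b\ge0$ and $k>0$ are the rates of endogenous respiration and of inactivation, $B>0$ is the bulk concentration, and $\delta>0$ is the detachment coefficient. We put
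$$\beta=b+k,\qquad \alpha=\mu-\beta,\qquad h(S)=r(S)-\beta=\alpha-\frac{\mu}{1+S}.$$
Throughout, $\mu,b,k$ are fixed and $\alpha>0$. Adding (1.1) and (1.2) gives $u_z=(h(S)+k)f$.

A classical solution is called *positive* if $S\ge0$ and $0<f\le1$ on $[0,L(t)]$. A stationary solution is called *unstable* if some non-stationary positive solution, defined for $t\le0$, converges to it as $t\to-\infty$. Convergence means that of $L$, and that of $f,S$ in $C^1$ as functions of $z/L$. This property excludes stability in the sense of Lyapunov.

The time-dependent problem with detachment was analyzed in [4], and the existence of stationary solutions for models of this type was studied in [11, 13]. Klapper and Szomolay [9] classified stationary solutions by a stability condition at the wall, and showed that those which violate it are unstable there.

For a film with a single biomass component, Guidotti and Walker [5] proved that the nontrivial equilibrium is unique and attracting when the substrate is quasi-stationary and growth is an affine function of consumption; see [10] for related reactor models. Uniqueness and stability statements for a multi-component version are given in [1], under hypotheses on the stationary solution and with the detachment term set to zero. We also mention the two-phase tumor model of [2, 3]. It has a similar hyperbolic-elliptic structure, but consumption there does not depend on the composition, and the radial stationary solution is unique and radially stable.

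As far as we know, it has remained open whether the positive stationary solution of (1.1)–(1.4) is unique and stable. We answer both questions in the negative. Put
$$\delta_P=\Big(\frac{\mu\alpha^3}{2(\alpha+k)B}\Big)^{1/2}.$$
For large $B$, this is the detachment coefficient at which the substrate just penetrates to the wall. Lemma 4.1 defines a number $R=R(\mu,b,k)$ with $R>1$ whenever $b>0$. In that case we put
$$\Gamma=\frac{\beta(\alpha+k)}{\mu k},\qquad \nu_0=\arccos\Big(-\frac1R\Big),\qquad c_0=\frac{\nu_0}{\sqrt{R^2-1}},\qquad \delta_H=\Big(\frac{\Gamma c_0}{\log B}\Big)^2\delta_P .$$
The constant $\Gamma$ is also used when $b=0$.

**Theorem 1.1.** *Let $0<\eta<1$. For all sufficiently large $B$ the following assertions hold.*

*(1) If $\delta\ge(1+\eta)\delta_P$, there is exactly one positive stationary solution, and its linearization has no eigenvalue with nonnegative real part.*

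*(2) If $\delta\le(1-\eta)\delta_P$, there is exactly one positive stationary solution.*

*(3) If $b>0$ and $(1+\eta)\delta_H\le\delta\le(1-\eta)\delta_P$, this solution has a non-real eigenvalue with positive real part, and it is unstable.*

**Theorem 1.2.** *Let $N\ge1$. For all sufficiently large $B$ there is an open interval of values $\delta=(1+o(1))\delta_P$ for which (1.1)–(1.4) has at least $2N$ positive stationary solutions. At least $N$ of them have a positive eigenvalue and are unstable.*

**Theorem 1.3.** *Let $b>0$. There is a sequence of parameters $(B,\delta)$ with $B\to\infty$ and $\delta/\delta_H\to1$ for which (1.1)–(1.4) has a positive time-periodic solution with non-constant thickness. The minimal period of $L(t)$ is $(1+o(1))\dfrac{\pi\log B}{\alpha\nu_0}$.*

These instabilities cannot be detected at the wall. There (1.1) reads $f_t=f[h-(h+k)f]$. With $S$ frozen, every positive stationary solution gives a stable rest point of this equation, with eigenvalue $-h(S(0))<0$.

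The mechanism is a delay. The active part of a thick film ends in a thin starving zone. A displacement of this zone is felt at the surface partly at once, and partly after the transport time $(\log B)/(2\alpha)$. The number $R$ is the ratio of the delayed part to the immediate part, and respiration makes it larger than one.

We do not estimate how large $B$ must be. We also make no claim about stability for $\delta<\delta_H$, or about stability of the periodic solutions.

The paper is organized as follows. In Section 2 we take the active mass as the space variable and reduce the linearized problem to a scalar characteristic equation. Section 3 contains lemmas on the stationary profiles. In Section 4 we estimate the linearized system for small eigenvalues, and in Section 5 we count the stationary solutions and locate their eigenvalues. Sections 6 and 7 treat the nonlinear problem.

## 2. Reduction and linearization

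For a positive solution let
$$M=\int_0^zf,\qquad W=\int_0^zg,\qquad a=\int_0^zh(S)f .$$
Then $z=M+W$, $u=a+kM$ and $S_z=q:=a+\beta M$. Moreover $M_t+uM_z=a$ and $W_t+uW_z=kM$. With $M$ as the space variable, the problem becomes
$$a_M=h(S),\qquad S_M=q(1+W_M),\qquad W_t+aW_M=kM,\qquad a|_{M=0}=W|_{M=0}=0.\tag{2.1}$$
At the free boundary we have
$$S=B,\qquad L=M+W,\qquad L'=a+kM-\delta L^2.\tag{2.2}$$

A stationary solution has $W'=p:=kM/a$, where a prime now denotes $d/dM$. Since $p(0)$ is finite and nonnegative, $\varepsilon:=h(S(0))$ is positive. Thus
$$a'=h(S),\qquad S'=q(1+p)=a+(\beta+k)M+\frac{\beta kM^2}{a},\qquad a(0)=0,\qquad h(S(0))=\varepsilon .\tag{2.3}$$
Along a solution of (2.3) we write
$$h=h(S(M)),\qquad P=\frac{dh}{dS}=\frac{(\alpha-h)^2}{\mu},\qquad Q=\frac{\beta kM^2}{a^2}-1 .$$

**Lemma 2.1.** *For $0<\varepsilon<\alpha$, problem (2.3) has a unique solution on $[0,\infty)$, and it is real analytic in $(M,\varepsilon)$. The functions $S$ and $a/M$ are strictly increasing, $P$ and $Q$ are strictly decreasing, and $\varepsilon\le a/M\le h<\alpha$.*

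*Proof.* We have $a/M=\int_0^1h(S(\theta M))\,d\theta$, and $S'$ is $M$ times an analytic function of $a/M>0$. For small $M$ the integrated equation for $S$ is therefore a contraction, both on continuous functions and on functions holomorphic in $(M,\varepsilon)$. As long as the solution exists, $S'>0$. This gives the monotonicity assertions and the bounds, and the bounds give global existence. $\square$

For $0<\varepsilon<h(B)$, let $M_B(\varepsilon)$ be the point where $S=B$. At this point put
$$L=M+W,\qquad U=a+kM,\qquad \hat\delta(\varepsilon)=\frac{U}{L^2},\qquad \sigma=\frac{2U}{L}.$$
The positive stationary solutions correspond one-to-one to the roots of $\hat\delta(\varepsilon)=\delta$, with $f=1/(1+p)$. Since $a\le\alpha M$ and $p\ge k/\alpha$,
$$\sigma\le2\alpha,\qquad \hat\delta\le\frac{\alpha^2}{(\alpha+k)M_B}.\tag{2.4}$$

We now perturb $(a,S,W)$ by $e^{\lambda t}(A,\Sigma,V)$. The linearization of (2.1) is
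$$A'=P\Sigma,\qquad \Sigma'=(1+p)A+qV',\qquad \lambda V+aV'+pA=0,\qquad A(0)=V(0)=0 .\tag{2.5}$$
By the third equation, the second one can be written as
$$\Sigma'=-QA-\lambda\frac qaV.\tag{2.6}$$
The condition $S=B$ displaces the free boundary by $-\Sigma/S'$. Hence the perturbations of $L$ and $U$ are
$$\mathcal L=V-\frac\Sigma q,\qquad \mathcal U=A-\frac{h+k}{1+p}\,\frac\Sigma q ,$$
evaluated at $M_B$. Normalize by $\Sigma(0)=1$ and define
$$\Delta(\lambda)=(\lambda+\sigma)\mathcal L-\mathcal U .\tag{2.7}$$
The last equation in (2.2) and the next lemma show that $\lambda$ with $\operatorname{Re}\lambda\ge0$ is an eigenvalue if and only if $\Delta(\lambda)=0$. Since $(\varepsilon,M_B)$ determines $(B,\delta)$, we also regard $\Delta$ as a function of $(\lambda,\varepsilon,M)$, with $M=M_B$.

**Lemma 2.2.** *For $\operatorname{Re}\lambda\ge0$, problem (2.5) has a unique solution with a prescribed value of $\Sigma(0)$. Moreover:*

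*(1) $\Delta$ extends analytically in $(\lambda,\varepsilon,M)$ to $\operatorname{Re}\lambda>-\varepsilon$.*

*(2) As $|\lambda|\to\infty$ with $\operatorname{Re}\lambda\ge0$, the quotient $\Delta(\lambda)/\lambda$ tends to a negative number, locally uniformly in $(\varepsilon,M)$.*

*(3) $\Delta(0)=-P(0)L^2\hat\delta'(\varepsilon)$.*

*Proof.* Let $e_\lambda(s,M)=\exp\big(-\lambda\int_s^M a^{-1}\big)$. The problem is equivalent to $A=\int_0^MP\Sigma$ together with
$$V=-\int_0^Me_\lambda\frac{pA}{a}\,ds,\qquad \Sigma=\Sigma(0)+qV+\int_0^M\big[(1+p)A-q'V\big]ds .\tag{2.8}$$
Since $|e_\lambda|\le1$ and $|pA/a|\le C\sup_{[0,s]}|\Sigma|$, this is a Volterra equation for $\Sigma$. It has a unique solution, which is bounded on compact sets uniformly in $\lambda$.

Near $0$, the kernel $e_\lambda$ is $(s/M)^{\lambda/\varepsilon}$ times an analytic function. After the substitution $s=\theta M$, a contraction argument for holomorphic functions gives (1) for small $M$. For larger $M$ the system is regular.

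Integration by parts gives
$$\lambda V=-pA+\int_0^Me_\lambda\,(pA)'\,ds .\tag{2.9}$$
Hence $V=O(1/|\lambda|)$, and $(A,\Sigma)$ tends to the solution of $A'=P\Sigma$, $\Sigma'=(1+p)A$ with initial value $(0,1)$. That solution has $\Sigma\ge1$, which proves (2).

For $\lambda=0$ the solution is $P(0)\partial_\varepsilon(a,S,W)$. Thus $\Delta(0)=P(0)(\sigma\, dL/d\varepsilon-dU/d\varepsilon)$, which is (3). $\square$

## 3. Some preliminary lemmas

We put
$$\gamma=\frac{\alpha^2}{\mu},\qquad \kappa=\Big(\frac{\gamma\beta k}2\Big)^{1/2},\qquad x=\frac a{M^2},\qquad w=\frac hM .$$
The letter $C$ denotes positive constants depending only on $\mu,b,k$, unless stated otherwise.

**Lemma 3.1.** *There are $\varepsilon_0\in(0,\alpha)$ and $M_1\in(0,1)$ such that for $0<\varepsilon\le\varepsilon_0$,*
$$|x-\kappa|+|w-2\kappa|\le C\Big(\frac\varepsilon M+M\Big)\quad\text{for }\varepsilon\le M\le M_1,\tag{3.1}$$
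$$C^{-1}(\varepsilon+M)\le a/M\le h\le C(\varepsilon+M)\quad\text{for }0<M\le1.\tag{3.2}$$
*As $\varepsilon\to0$, the pair $(a,S)$ converges locally uniformly on $(0,\infty)$ to a solution of (2.3) with $\varepsilon=0$. For this limit profile, $x$ and $w$ are analytic at $M=0$, with values $\kappa$ and $2\kappa$.*

*Proof.* From (2.3),
$$Mx'=w-2x,\qquad Mw'=\frac{(\alpha-Mw)^2}{\mu}\Big(\frac{\beta k}x+(\beta+k)M+M^2x\Big)-w .\tag{3.3}$$
Put $M=\varepsilon s$, $a=\varepsilon^2\hat a$ and $h=\varepsilon\hat h$. Then $\hat a(0)=0$, $\hat h(0)=1$, and
$$\hat a_s=\hat h,\qquad \hat h_s=\frac{(\alpha-\varepsilon\hat h)^2}{\mu}\Big(\frac{\beta ks^2}{\hat a}+\varepsilon(\beta+k)s+\varepsilon^2\hat a\Big).$$
The contraction in Lemma 2.1 shows that this solution depends continuously on $\varepsilon$, including $\varepsilon=0$.

For $\varepsilon=0$, with dots denoting derivatives in $\log s$, the functions $x=\hat a/s^2$ and $w=\hat h/s$ satisfy $\dot x=w-2x$ and $\dot w=2\kappa^2/x-w$. Equivalently,
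$$\ddot x+3\dot x+2x-2\kappa^2/x=0 .$$
The energy $\frac12\dot x^2+x^2-2\kappa^2\log x$ is proper and decreasing. By the invariance principle, $(x,w)\to(\kappa,2\kappa)$ as $s\to\infty$. The eigenvalues at this equilibrium are $(-3\pm i\sqrt7)/2$.

Let $e$ be the distance from $(x,w)$ to $(\kappa,2\kappa)$ in a Euclidean norm adapted to these eigenvalues. By (3.3), $Me'\le-e+CM$ as long as $e$ and $M$ are small. We can fix $s_1$ so large that $e$ is small at $M=\varepsilon s_1$ for all small $\varepsilon$. Integrating gives (3.1).

Estimate (3.2) follows from the rescaled problem on $(0,\varepsilon s_1]$, from the smallness of $e$ on $[\varepsilon s_1,M_1]$, and from monotonicity on $[M_1,1]$.

Every limit as $\varepsilon\to0$ satisfies $e\le CM$. It therefore lies on the one-dimensional analytic unstable manifold of $(x,w,M)=(\kappa,2\kappa,0)$ for (3.3). This determines the limit near $0$, and it extends to $(0,\infty)$ as in Lemma 2.1. $\square$

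The limit profile has the monotonicity properties of Lemma 2.1. For $\varepsilon>0$ put $\ell(\varepsilon)=W(1)$. Taking $\varepsilon_0<1/2$, we get from (3.2)
$$C^{-1}\log(1/\varepsilon)\le\ell(\varepsilon)\le C\log(1/\varepsilon)\quad\text{for }\varepsilon\le\varepsilon_0 .\tag{3.4}$$
For fixed $B$ with $h(B)>0$, the same estimate gives $\hat\delta(\varepsilon)\to0$ as $\varepsilon\to0$. Also $\hat\delta(\varepsilon)\to\infty$ as $\varepsilon\to h(B)$, because $M_B\to0$. So a positive stationary solution exists for every $\delta$. *It is unique if $\Delta(0)<0$ at every root of $\hat\delta=\delta$*, by Lemma 2.2(3).

**Lemma 3.2.** *Let $c_1=\mu(\alpha+k)/\alpha$. Uniformly in $0\le\varepsilon<\alpha$, we have $S=S(0)+\frac12c_1M^2+O(M)$ for $M\ge0$. For $M\ge1$ we have, again uniformly,*
$$a=\alpha M+O(1),\qquad p=\frac k\alpha+O(M^{-1}),\qquad P=O(M^{-4}),\qquad W-W(1)=\frac k\alpha M+O(1+\log M).$$
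*The limit $J(\varepsilon)=\lim_{M\to\infty}(\alpha M-a)$ exists, and for fixed $\varepsilon>0$,*
$$W=\frac k\alpha M+\frac{kJ(\varepsilon)}{\alpha^2}\log M+O(1)\quad\text{as }M\to\infty .\tag{3.5}$$

*Proof.* Since $S'\ge\beta M$, we have $\alpha-h\le C(1+M)^{-2}$. Hence $a=\alpha M-J+O(1/M)$ with $J$ bounded. By Lemmas 2.1 and 3.1, $a/M\ge C^{-1}\min(M,1)$ uniformly in $\varepsilon$. Substituting in $p=kM/a$ and in (2.3) gives all the assertions. $\square$

The next lemma comes from the non-real eigenvalues in Lemma 3.1. A similar spiral produces multiplicity in the Gelfand problem [7].

**Lemma 3.3.** *There is a decreasing sequence $\varepsilon_n\to0$ such that $(-1)^n[J(0)-J(\varepsilon_n)]>0$ for all large $n$.*

*Proof.* Let $(a_0,S_0)$ be the limit profile, and put $D=a-a_0$, $E=S-S_0$. Then $D(0)=0$, $E(0)>0$, and
$$D'=\bar PE,\qquad E'=-\bar QD,\qquad \bar P=\frac{\mu}{(1+S)(1+S_0)},\qquad \bar Q=\frac{\beta kM^2}{aa_0}-1 .$$
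Write $(D,E)=\varrho(\sin\theta,\cos\theta)$ with $\varrho>0$ and $\theta(0)=0$. The angle $\theta$ is continuous in $(M,\varepsilon)$, and it crosses multiples of $\pi$ only upward.

For the limit profile, $P\to\gamma$ and $M^2Q\to2/\gamma$ as $M\to0$. Hence there is $M_2>0$ with the following property: on each compact subinterval of $(0,M_2]$ we have $\bar P>3\gamma/4$ and $M^2\bar Q>4/(3\gamma)$ for small $\varepsilon$. By Sturm comparison with $y''+M^{-2}y=0$, the number of zeros of $D$ in $(0,M_2]$ tends to infinity as $\varepsilon\to0$.

Fix $M_3>\max(1,M_2)$. Then $\theta(M_3,\varepsilon)\to\infty$ as $\varepsilon\to0$. For large $n$, let $\varepsilon_n$ be the largest $\varepsilon\le\varepsilon_0$ with $\theta(M_3,\varepsilon)=n\pi$. Then $D(M_3)=0$, and $E(M_3)$ has the sign $(-1)^n$.

Divide $(D,E)$ by $E(M_3)$. For $M\ge M_3$ put $\Pi=\int_{M_3}^M\bar P$ and $D^*=\max_{[M_3,M]}|D|$. By Lemma 3.2, $|E-1|\le CMD^*$, and so
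$$|D-\Pi|\le CD^*\int_{M_3}^\infty s^{-3}ds\le\tfrac13D^*$$
if $M_3$ was chosen large. Thus $D^*\le\frac32\Pi$ and $D\ge\frac12\Pi$. Before the division, $D(\infty)=J(0)-J(\varepsilon_n)$, so this number has the sign $(-1)^n$. $\square$

The last lemma goes back to Hayes [6].

**Lemma 3.4.** *Let $R>1$ and $H_c(\zeta)=1+Re^{-\zeta}+\zeta/c$. The zeros of $H_{c_0}$ on the imaginary axis are $\pm i\nu_0$. For $c_0<c\le\infty$, the function $H_c$ has a non-real zero with positive real part.*

*Proof.* For $c=\infty$ take $\zeta=\log R+\pi i$. For finite $c$, zeros with $\operatorname{Re}\zeta\ge0$ are non-real and satisfy $|\zeta+c|\le cR$, with equality on the imaginary axis. Direct substitution gives $H_{c_0}(i\nu_0)=0$, and the first assertion follows.

Zeros on the axis are simple, and there $d\zeta/dc=\zeta/[c(1+c+\zeta)]$ has positive real part. So a zero enters the right half-plane at $c_0$, and none leaves as $c$ increases. $\square$

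## 4. Estimates for the linearized system for small $\lambda$

For $X=(A/M,\Sigma)$, equations (2.5) and (2.6) read
$$MX'=\mathbf BX-\begin{pmatrix}0\\ \lambda(M+\beta/x)V\end{pmatrix},\qquad \mathbf B=\begin{pmatrix}-1&P\\ M^2-\beta k/x^2&0\end{pmatrix},\qquad V'=-\frac{\lambda V+(k/x)A/M}{xM^2}.\tag{4.1}$$
At $(M,x,P)=(0,\kappa,\gamma)$, the matrix $\mathbf B$ has eigenvalues $(-1\pm i\sqrt7)/2$. Near this point, in a suitable Euclidean norm, every solution of $MX'=\mathbf BX+F$ therefore satisfies
$$M|X|'\le-\tfrac14|X|+|F| .\tag{4.2}$$
Consequently, on the limit profile and for $F$ bounded near $0$, exactly one solution is bounded as $M\to0$. It is $O(M)$ if $F=O(M)$.

On the limit profile, let $(y,v)$ be the solution of
$$y'=Pv,\qquad v'=-Qy+\frac qa\tag{4.3}$$
for which $(y/M,v)$ is bounded as $M\to0$.

**Lemma 4.1.** *The limit $y(\infty)$ exists. The number $\vartheta=ky(\infty)/\alpha$ equals $1/2$ if $b=0$, and lies in $(0,1/2)$ if $b>0$. Hence*
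$$R:=\frac{1-\vartheta}{\vartheta}>1\quad\text{if }b>0 .$$

*Proof.* Differentiating (2.3) gives $h'=PS'$ and $S''=-Qh+\beta+k+2\beta kM/a$. Therefore $(\phi,\psi)=(h,S')/(2k)-(y,v)$ satisfies
$$\phi'=P\psi,\qquad \psi'=-Q\phi+\frac b{2k},$$
and $(\phi/M,\psi)$ is bounded near $0$. By (4.2), $\phi=O(M^2)$ and $\psi=O(M)$. If $b=0$, then $\phi\equiv0$ and we are done.

Let $b>0$. We use an energy of Sonin–Pólya type (cf. [12, §7.31]):
$$\mathcal E=\tfrac12P\psi^2+\tfrac12Q\phi^2-\frac b{2k}\phi,\qquad \mathcal E'=\tfrac12P'\psi^2+\tfrac12Q'\phi^2,\qquad \mathcal E(0+)=0 .$$
Here $P'<0$ and $Q'<0$, and $(\phi,\psi)$ vanishes on no interval. So $\mathcal E$ is negative and strictly decreasing. At a zero of $\phi$ we would have $\mathcal E\ge0$, so $\phi$ has no zero in $(0,\infty)$. Near $0$ we have $Q>0$, which forces $\phi>0$. Hence $\phi>0$ everywhere.

Next, $y=h/(2k)-\phi$ is positive near $0$. As long as it remains positive, the inequality $Q\ge-1$ gives $\psi'\le\phi+b/(2k)<(h+b)/(2k)$. Thus
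$$2k\psi<a+bM<S',$$
so that $v>0$ and $y'>0$. It follows that $y$ increases on $(0,\infty)$, to a limit in $(0,\alpha/(2k)]$. If the limit were $\alpha/(2k)$, then $\phi\to0$ and $\liminf_{M\to\infty}\mathcal E\ge0$. This is impossible. $\square$

In the rest of this section, $\operatorname{Re}\lambda\ge0$ and $\rho=|\lambda|+\varepsilon$. We normalize the solution of (2.5) by
$$\Sigma(0)=-\frac{\kappa(\lambda+\varepsilon)}{kP(0)},\tag{4.4}$$
and denote the corresponding multiple of $\Delta$ by $\tilde\Delta$.

**Lemma 4.2.** *As $\rho\to0$, locally uniformly for $M\in(0,\infty)$,*
$$V=1+o(1),\qquad (A,\Sigma)=-\lambda(y,v)+o(\rho).$$

*Proof.* We divide the proof into three steps.

*Step 1: an approximate solution.* Put
$$A_0=\lambda M+2a-Mh,\qquad \Sigma_0=\frac{\lambda+h}P-MS',\qquad V_0=-Mp .$$
We use $ap=kM$, $ap'=k-ph$ and $S''=(h+\beta)(1+p)+qp'$. These identities show that the first and third equations of (2.5) hold exactly. The residual in the second is
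$$\mathcal R:=\Sigma_0'-(1+p)A_0-qV_0'=(\lambda+h)(1/P)'-\lambda(1+p)M-(\beta+k)M-2a .$$
By (3.2), on $(0,1]$ we have
$$p\le\frac C{\varepsilon+M},\qquad |p'|\le\frac{Cp}M,\qquad S'\le C,\qquad |\mathcal R|\le C(\rho+M).$$

Let $(A_1,\Sigma_1,V_1)=-(k/\kappa)(A,\Sigma,V)-(A_0,\Sigma_0,V_0)$. By (4.4) it vanishes at $0$. It satisfies (2.9), and also (2.8) with the additional term $-\int_0^M\mathcal R$ in the equation for $\Sigma_1$.

Fix $\theta\in(0,1)$ and put $N=\sup_{0<M\le\theta\rho}|\Sigma_1|/M$, which is finite. On this interval $|A_1|\le CNM^2$ and $|(pA_1)'|\le CN$. Formula (2.8) gives $\varepsilon|V_1|\le CNM$, and (2.9) gives $|\lambda||V_1|\le CNM$. Hence $|V_1|\le CNM/\rho$, and
$$|\Sigma_1|\le CNM^2/\rho+C\rho M .$$
For a small fixed $\theta$ we obtain $N\le C\rho$. Thus $(A_1/M,\Sigma_1,MV_1)=O(\rho^2)$ at $M=\theta\rho$.

Now fix $K\ge1$. On $[\theta\rho,K\rho]$, the system (4.1) for this triple has bounded coefficients in the variable $\log M$, and its source is $O(\rho^2)$. So the triple is still $O(\rho^2)$ at $M=K\rho$, with a constant depending on $K$.

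*Step 2: the interval $[K\rho,M_1]$.* We have $V_0=-k/x$ and $A_0/M=\lambda+M(2x-w)$. Also
$$\Sigma_0=\lambda/P+M(w/\gamma-\beta k/x)+O(M^2)\quad\text{for }\varepsilon\le M\le M_1 .$$
Since $2\kappa/\gamma=\beta k/\kappa$, estimate (3.1) and Step 1 show that at $M=K\rho$,
$$|X|\le C\rho,\qquad |V-1|\le C/K ,$$
provided $\rho$ is small depending on $K$. Here $C$ is independent of $K$.

For large $K$, and after decreasing $M_1$, inequality (4.2) applies on $[K\rho,M_1]$. Let $N_1$ be the supremum of $|V|$ on this interval. Then $|X|\le C\rho(1+N_1)$ there, and (4.1) gives
$$|V(M)-V(K\rho)|\le C\rho(1+N_1)\int_{K\rho}^{\infty}s^{-2}ds=C(1+N_1)/K .$$
For large $K$ it follows that $|V-1|\le C/K$ and $|X|\le C\rho$ on $[K\rho,M_1]$.

*Step 3: passage to the limit.* Since $K$ is arbitrary, $V\to1$ locally uniformly on $(0,M_1]$. From any sequence with $\rho\to0$ we can extract a subsequence along which $\lambda/\rho\to\hat\lambda$ and $X/\rho$ converges locally uniformly. The limit is bounded on $(0,M_1]$, and it solves the first equation of (4.1) on the limit profile with $\lambda V$ replaced by $\hat\lambda$. By uniqueness it equals $-\hat\lambda(y/M,v)$. Continuous dependence for the regular system satisfied by $(A/\rho,\Sigma/\rho,V)$ extends the conclusion to $M>M_1$. $\square$

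**Lemma 4.3.** *Let $\rho\to0$ and $M\to\infty$, with $\rho\log M$ bounded. Put $T=(\log M)/\alpha$. Then $\mathcal L=\vartheta(1+Re^{-\lambda T})+o(1)$, and*
$$\tilde\Delta=\vartheta\big[\sigma(1+Re^{-\lambda T})+\Gamma\lambda\big]+o(\sigma+\rho),\tag{4.5}$$
$$M\partial_M\tilde\Delta=\vartheta\,(M\partial_M\sigma)(1+Re^{-\lambda T})+o(\sigma+\rho).\tag{4.6}$$

*Proof.* For $s\ge1$ let $N(s)=\max_{[1,s]}|A|$. By Lemmas 3.2 and 4.2, together with (2.5) and (2.6),
$$|V(s)|\le C(1+N(s)\log s),\qquad |\Sigma(s)|\le Cs(1+\log s)(\rho+N(s)).$$
Since $A'=P\Sigma$ and $P=O(s^{-4})$, Gronwall's inequality gives $N\le C\rho$, and then $|A'(s)|\le C\rho s^{-2}$. With Lemma 4.2 this yields
$$A(s)=A_\infty+O(\rho/s),\qquad A_\infty=-\lambda y(\infty)+o(\rho).$$

Put $T_1=\int_1^Ma^{-1}=T+O(1)$. Since $pA=(k/\alpha)A_\infty+O(\rho/s)$, integrating the third equation of (2.5) gives
$$V(M)=e^{-\lambda T_1}V(1)-\frac k\alpha A_\infty\int_0^{T_1}e^{-\lambda t}dt+O(\rho)=\vartheta+(1-\vartheta)e^{-\lambda T}+o(1).$$
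Here we used that $\rho T_1$ is bounded.

On $[1,M]$ the function $V$ is bounded and $sV'(s)=O(\rho)$. Hence its mean value there is $V(M)+o(1)$. At infinity, $Q\to Q_\infty=\beta k/\alpha^2-1$ and $q/a\to\mu/\alpha$. So (2.6) shows that both $\Sigma'(M)$ and $\Sigma(M)/M$ equal
$$\lambda\Big[Q_\infty y(\infty)-\frac\mu\alpha V(M)\Big]+o(\rho).$$
Moreover $q/M\to\mu$ and $(h+k)/(1+p)\to\alpha$. Therefore $\mathcal L=V+O(\rho)$, and
$$\mathcal U=\lambda V-\lambda y(\infty)\Big(1+\frac\alpha\mu Q_\infty\Big)+o(\rho)=\lambda V-\Gamma\vartheta\lambda+o(\rho).$$
Substitution in (2.7) gives (4.5).

The same estimates give $M\mathcal L'=O(\rho)$ and $MA'=o(\rho)$. Since $\Sigma'-\Sigma/M=o(\rho)$, they also give $M(\Sigma/q)'=o(\rho)$. By Lemma 3.2, $Mh'$ and $Mp'$ tend to zero. Hence $M\mathcal U'=o(\rho)$. Finally $M\partial_M\sigma=O(\sigma)$, and (4.6) follows. $\square$

## 5. Stationary solutions and their eigenvalues

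In this section we prove Theorems 1.1 and 1.2, apart from nonlinear instability, which follows from Lemma 6.2 below. All asymptotics refer to $B\to\infty$. Put $M_0=(2B/c_1)^{1/2}$, so that
$$\delta_P=\frac{\alpha^2}{(\alpha+k)M_0}.$$

*Proof of Theorem 1.1(1).* Consider a stationary solution with $\delta\ge(1+\eta)\delta_P$. By (2.4), $M_B\le M_0/(1+\eta)$. By Lemma 3.2, $S(0)\ge B/C$, where $C$ may now depend on $\eta$. Hence $P=O(B^{-2})$. Also $h$, $p$ and $\sigma$ differ from $\alpha$, $k/\alpha$ and $2\alpha$ by $O(1/B)$.

Let $\operatorname{Re}\lambda\ge0$, $\Sigma(0)=1$ and $N=\max_{[0,M_B]}|\Sigma|$. By (2.8),
$$|A|+|V|\le CNMB^{-2},\qquad |\Sigma-1|\le CN/B .$$
Therefore $\Sigma-1$, $qA$ and $qV$ are all $O(1/B)$, and
$$q\Delta(\lambda)=-(\lambda+\alpha)\big(1+O(1/B)\big).$$
So there is no eigenvalue with $\operatorname{Re}\lambda\ge0$. Since $\Delta(0)<0$, the stationary solution is unique. $\square$

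*Proof of Theorem 1.1(2).* Consider a stationary solution with $\delta\le(1-\eta)\delta_P$. Lemma 3.2 gives $M_B\le(1+o(1))M_0$.

Suppose that $\varepsilon\ge\varepsilon_0$. Then $\hat\delta\ge1/(CM_B)$, so $M_B\to\infty$. Lemma 3.2 now gives $\hat\delta\ge(1-o(1))\delta_P$, a contradiction.

Thus $\varepsilon<\varepsilon_0$. Then $S(0)$ is bounded, $M_B=(1+o(1))M_0$, and
$$\delta=(1+o(1))\,\delta_P\Big(1+\frac{\alpha\,\ell(\varepsilon)}{(\alpha+k)M_0}\Big)^{-2}.$$
Consequently $\ell(\varepsilon)\ge M_0/C$. By (3.4), $\varepsilon\le e^{-\sqrt B/C}$ and $\sigma\ge1/(C\log(1/\varepsilon))$. In particular $\varepsilon T\to0$ and $\varepsilon=o(\sigma)$.

Taking $\lambda=0$ in (4.5) gives $\tilde\Delta(0)=(1+o(1))\sigma>0$. By (4.4), $\Delta(0)<0$, and uniqueness follows. $\square$

*Proof of the spectral assertion in Theorem 1.1(3).* We have $\sigma=2\sqrt{\delta U}$ and $U=(1+o(1))\alpha^2/\delta_P$. Also $T=(1+o(1))(\log B)/(2\alpha)$. Hence
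$$c:=\frac{\sigma T}\Gamma=(1+o(1))\,c_0\Big(\frac\delta{\delta_H}\Big)^{1/2}.\tag{5.1}$$
Suppose the assertion fails along a sequence $B\to\infty$. We may assume that $c\to c_\infty\in(c_0,\infty]$. By (4.5),
$$\frac{\tilde\Delta(\zeta/T)}{\vartheta\sigma}\to H_{c_\infty}(\zeta)$$
locally uniformly for $\operatorname{Re}\zeta>0$. Lemma 3.4 and Hurwitz's theorem give a non-real zero of $\Delta$ with positive real part, a contradiction. $\square$

If $\delta/\delta_H\to\infty$, the same argument gives, for each fixed integer $n$, an eigenvalue
$$\lambda_n=\frac{2\alpha}{\log B}\big[\log R+(2n+1)\pi i+o(1)\big].$$
Thus the number of unstable eigenvalues is unbounded.

*Proof of Theorem 1.2, apart from nonlinear instability.* For fixed $\varepsilon>0$, Lemma 3.2 gives $M_B=M_0+O(1)$ and $U=(\alpha+k)M_0+O(1)$. With (3.5) we obtain
$$\hat\delta(\varepsilon)=\delta_P\Big[1-\frac{2kJ(\varepsilon)}{\alpha(\alpha+k)}\frac{\log M_0}{M_0}+O\Big(\frac1{M_0}\Big)\Big].$$
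Let $\bar\delta$ be the right-hand side with $J(0)$ in place of $J(\varepsilon)$ and without the error term.

Fix $2N+1$ consecutive terms of the sequence in Lemma 3.3. For large $B$, the values of $\hat\delta-\bar\delta$ at these points alternate in sign. The same holds with $\bar\delta$ replaced by any sufficiently close $\delta$, so $\hat\delta=\delta$ has at least $2N$ roots.

The analytic function $\hat\delta$ has only finitely many critical values between the first and last of the chosen points. Take an open interval of admissible $\delta$ that avoids these values. Then $\hat\delta'<0$ at $N$ or more of the roots. At each of them $\Delta(0)>0$, while $\Delta(\lambda)<0$ for large real $\lambda$ by Lemma 2.2. Hence there is a positive eigenvalue. $\square$

## 6. Small solutions of the nonlinear system

We fix a stationary solution and pass to a coordinate in which the transport equations are semilinear. On the stationary solution put
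$$\xi=M\exp\int_0^M\Big(\frac\varepsilon{a(s)}-\frac1s\Big)ds .$$
This is an analytic change of variable on $[0,\infty)$, and $\varepsilon\xi\partial_\xi=a\partial_M$. Let $\xi_B$ correspond to $M_B$, and put $\mathcal D=\partial_t+\varepsilon\xi\partial_\xi$.

We look for functions $m,n,S$ of $(\xi,t)$ such that
$$\mathcal Dm=(h(S)-\varepsilon)m,\qquad(\mathcal D+\varepsilon)n=km,\qquad S_\xi=(m+n)\int_0^\xi r(S)m .\tag{6.1}$$
Given such functions with $m,n>0$, put
$$z=\int_0^\xi(m+n),\qquad u=\int_0^\xi(h(S)+k)m,\qquad f=\frac m{m+n}.$$
Then $\mathcal Dz=u$ and $\mathcal Df=f[h-(h+k)f]$. Also $S_{zz}=r(S)f$, and $S_z=u=0$ at $z=0$. So the differential equations in (1.1)–(1.3) hold. The stationary solution is $m=M_\xi$, $n=W_\xi$.

We treat two cases together:

- (P) $\Lambda=\mathbb Z$, $\lambda_j=ij\omega$ with $\omega>0$, and $t\in\mathbb R$;
- (U) $\Lambda=\{0,1,2,\dots\}^2$, $\lambda_j=j_1\lambda+j_2\bar\lambda$ with $\operatorname{Re}\lambda>0$, and $t\le0$.

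Let $\mathbb A=\ell^1(\Lambda)$ be the convolution algebra. An element $\chi$ represents the function $\sum\chi_je^{\lambda_jt}$. It is called real if it is invariant under the corresponding conjugation. Let $\mathbb A_0=\{\chi:\chi_0=0\}$. Division of the components by $\lambda_j$ defines a bounded operator $\partial_t^{-1}$ on $\mathbb A_0$.

**Lemma 6.1.** *There are analytic maps $\chi\mapsto L(\chi),U(\chi)\in\mathbb A$, defined near $0\in\mathbb A_0$, with the following properties.*

*(1) For real $\chi$ there is a positive solution of (1.1)–(1.3) with thickness $L(\chi)$ such that $u(0,t)=0$, $u(L,t)=U(\chi)$ and $h(S(0,t))=\varepsilon+\chi(t)$.*

*(2) The derivatives of $L$ and $U$ at $0$ multiply $\chi_j$ by $\mathcal L(\lambda_j)/P(0)$ and $\mathcal U(\lambda_j)/P(0)$ respectively, with the normalization $\Sigma(0)=1$.*

*(3) In case (P), for fixed $\varepsilon$, the maps are continuous in $(\chi,\omega,M_B)$. Their domains and bounds are locally uniform in $(\omega,M_B)$.*

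*Proof.* Let $\Omega$ be a thin convex complex neighborhood of $[0,\xi_B+1]$, symmetric about the real axis. Let $\mathbb B$ be the Banach algebra $\ell^1(\Lambda;H^\infty(\Omega))$. For $H\in\xi\mathbb B$, the equation $\mathcal D(\mathcal KH)=H$ is solved by
$$(\mathcal KH)_j(\xi)=\frac1\varepsilon\int_0^1H_j(\theta\xi)\,\theta^{\lambda_j/\varepsilon-1}d\theta .$$
Since $\operatorname{Re}\lambda_j\ge0$, the operator $\mathcal K$ is bounded on $\xi\mathbb B$. In case (P) it is uniformly bounded and strongly continuous in $\omega$.

Put $S^0=h^{-1}(\varepsilon+\chi)$ and $S=S^0+\xi Y$ with $Y\in\mathbb B$. Define
$$m=\exp\big(\partial_t^{-1}\chi+\mathcal K[h(S)-h(S^0)]\big),\qquad n=\frac k\xi\mathcal K[\xi m],$$
$$\mathcal T(Y,\chi)=\frac1\xi\int_0^\xi\Big[(m+n)\int_0^{\xi'}r(S)m\Big]d\xi' .$$
A fixed point $Y=\mathcal T(Y,\chi)$ solves (6.1), and the stationary solution is a fixed point for $\chi=0$. Near it, $\mathcal T$ is analytic.

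At the stationary solution, the derivative $\partial_Y\mathcal T$ acts separately on each component. The formulas above give
$$|(\partial_Y\mathcal T\,Y)_j(\xi)|\le C\int_0^{|\xi|}\big|Y_j(s\xi/|\xi|)\big|\,ds ,$$
where $C$ depends on the stationary solution but not on $j$ or $\omega$. So $I-\partial_Y\mathcal T$ is invertible by a uniformly convergent Neumann series. The contraction proof of the implicit function theorem gives an analytic solution $Y(\chi)$, with uniform bounds and continuous dependence on $\omega$. The equations for $m$ and $n$ show that these functions are $C^1$ in $(\xi,t)$.

For $G\in\mathbb B$ and $\Xi\in\mathbb A$ near $\xi_B$, define
$$G(\Xi)=\frac1{2\pi i}\oint G(\xi)(\xi-\Xi)^{-1}d\xi ,$$
where the integral is over a small circle around $\xi_B$. This is analytic in $(G,\Xi)$, and it represents the function $G(\Xi(t),t)$. The stationary solution has $S_\xi(\xi_B)>0$, so $S(\Xi)=B$ has an analytic solution $\Xi(\chi)$. Put $L=z(\Xi)$ and $U=u(\Xi)$. By uniqueness, real $\chi$ gives real functions. This proves (1) and (3).

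For (2), put $M=\int_0^\xi m$, $W=\int_0^\xi n$ and $a=\int_0^\xi h(S)m$. Then
$$\mathcal DM=a,\qquad \mathcal DW=kM,\qquad a_\xi=h(S)M_\xi,\qquad S_\xi=(a+\beta M)(M+W)_\xi .$$
Let dots denote the $j$-th components of the derivatives in the direction $\chi$. Linearizing these four equations shows that
$$A=\dot a-h\dot M,\qquad \Sigma=\dot S-S'\dot M,\qquad V=\dot W-p\dot M$$
solve (2.5) with $\lambda=\lambda_j$ and $\Sigma(0)=\chi_j/P(0)$. Linearizing $S(\Xi)=B$ gives $\dot L=V-\Sigma/q$ and $\dot U=A-(h+k)\Sigma/S'$. Now (2) follows from Lemma 2.2. $\square$

It remains to satisfy the equation for $L'$. With the subscript $0$ denoting the component $j=0$, put
$$\delta(\chi)=\frac{U_0}{(L^2)_0},\qquad \mathcal F(\chi)=L-L_0-\partial_t^{-1}\big[U-\delta(\chi)L^2\big]\in\mathbb A_0 .$$
A real zero of $\mathcal F$ gives a positive solution of (1.1)–(1.4) with $\delta=\delta(\chi)$. By Lemma 6.1,
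$$\mathcal F(\chi)_j=\frac{\Delta(\lambda_j)}{\lambda_jP(0)}\chi_j+\mathcal N(\chi)_j\qquad(j\ne0),\tag{6.2}$$
where $\mathcal N(0)=0$ and
$$\|\mathcal N(\chi)-\mathcal N(\tilde\chi)\|\le C(\|\chi\|+\|\tilde\chi\|)\|\chi-\tilde\chi\|.\tag{6.3}$$

**Lemma 6.2.** *A positive stationary solution having an eigenvalue with positive real part is unstable.*

*Proof.* By Lemma 2.2, $\Delta$ has finitely many zeros in $\operatorname{Re}\lambda\ge0$. Let $\lambda$ be one with the largest real part, and use case (U).

Indices add under multiplication and are nonnegative. So all components with $j=0$ keep their stationary values, and $\delta(\chi)=\delta$. For the same reason, $\mathcal N(\chi)_j=0$ when $j_1+j_2=1$. Take
$$\chi=s(e^{\lambda t}+e^{\bar\lambda t})+\chi^\perp ,$$
with $s>0$ small and $\chi^\perp$ supported in $j_1+j_2\ge2$. The components of $\mathcal F$ with $j_1+j_2=1$ vanish, because $\Delta(\lambda)=\Delta(\bar\lambda)=0$.

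The remaining multipliers in (6.2) are bounded away from zero, by the choice of $\lambda$ and by Lemma 2.2(2). By (6.3) and the contraction principle, $\mathcal F(\chi)=0$ has a real solution with $\|\chi^\perp\|=O(s^2)$.

The resulting solution differs from the stationary one by $O(e^{t\operatorname{Re}\lambda})$ as $t\to-\infty$. It is not stationary, since $\chi(t)=2s\operatorname{Re}e^{\lambda t}+O(e^{2t\operatorname{Re}\lambda})$. $\square$

This completes the proofs of Theorems 1.1 and 1.2.

## 7. Periodic solutions

Let $b>0$. For small $\varepsilon$, for $c>0$ and for $\nu\in\mathbb R$, put
$$T_\varepsilon=\frac{\log\ell(\varepsilon)}\alpha,\qquad M=\frac{c\,\Gamma\,\ell(\varepsilon)}{2(\alpha+k)T_\varepsilon},\qquad Z(\nu,c,\varepsilon)=\frac{T_\varepsilon}{\vartheta\Gamma}\,\tilde\Delta\Big(\frac{i\nu}{T_\varepsilon},\varepsilon,M\Big).$$
Each pair $(c,\varepsilon)$ determines a stationary solution, with $B=S(M)$ and $\delta=U/L^2$. The function $Z$ is real analytic by Lemma 2.2.

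As $\varepsilon\to0$, Lemma 3.2 and (3.4) give
$$\frac L\ell\to1,\qquad \frac{\log M}{\alpha T_\varepsilon}\to1,\qquad \varepsilon T_\varepsilon\to0,\qquad \frac{\sigma T_\varepsilon}{\Gamma}\to c,\qquad \frac{M\partial_M\sigma}{\sigma}\to1 .$$
Lemma 4.3 therefore shows that, locally uniformly in $(\nu,c)$,
$$Z\to i\nu+c(1+Re^{-i\nu}),\qquad \partial_cZ\to1+Re^{-i\nu}.\tag{7.1}$$

Let $I$ be a small compact interval centered at $\nu_0\in(\pi/2,\pi)$. By (7.1) and the implicit function theorem, there is $\varepsilon_1>0$ with the following properties. For $\nu\in I$ and $0<\varepsilon<\varepsilon_1$, the equation $\operatorname{Im}Z=0$ has a real analytic solution $c=\hat c(\nu,\varepsilon)$, at which $\partial_c\operatorname{Im}Z<0$. Moreover $\hat c\to\nu/(R\sin\nu)$ as $\varepsilon\to0$.

Put $\Phi(\nu,\varepsilon)=\operatorname{Re}Z(\nu,\hat c,\varepsilon)$. Then
$$\Phi\to\frac{\nu(1+R\cos\nu)}{R\sin\nu}\quad\text{as }\varepsilon\to0 .$$
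After decreasing $\varepsilon_1$, the function $\Phi(\cdot,\varepsilon)$ has opposite signs at the two ends of $I$. At its zeros, $(\nu,\hat c)\to(\nu_0,c_0)$ as $\varepsilon\to0$.

Each zero of $\Phi$ gives a purely imaginary eigenvalue. Since (7.1) says nothing about high harmonics, we exclude resonances by an analyticity argument.

**Lemma 7.1.** *Let $E\subset(0,\varepsilon_1)$ be a compact interval. For all but finitely many $\varepsilon\in E$, the function $\Phi(\cdot,\varepsilon)$ has a zero $\nu$ of odd multiplicity such that $Z(j\nu,\hat c(\nu,\varepsilon),\varepsilon)\ne0$ for all integers $j\ge2$.*

*Proof.* By Lemma 2.2(2), there is $j_0\ge2$ such that the last condition holds for all $j>j_0$, $\nu\in I$ and $\varepsilon\in E$. Consider the real analytic function
$$G(\nu,\varepsilon)=\prod_{j=2}^{j_0}\big|Z(j\nu,\hat c(\nu,\varepsilon),\varepsilon)\big|^2\quad\text{on }I\times(0,\varepsilon_1).$$
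Let $n(\varepsilon)$ be the number of zeros of $\Phi(\cdot,\varepsilon)$ at which $G=0$, counted with their multiplicities as zeros of $\Phi(\cdot,\varepsilon)$. By (7.1) and Lemma 3.4, $n(\varepsilon)=0$ for all sufficiently small $\varepsilon$.

We claim that the parity of $n$ is constant on a punctured neighborhood of each $\varepsilon_*\in(0,\varepsilon_1)$. Let $\nu_*$ be a zero of $\Phi(\cdot,\varepsilon_*)$. By the Weierstrass preparation theorem, near $(\nu_*,\varepsilon_*)$ the function $\Phi$ is a unit times a product of irreducible real Weierstrass polynomials in $\nu$. Let $\Phi_1$ be the product of those factors that divide $G$, taken with multiplicity. Let $\Phi_2$ be the product of the others.

The germs $\Phi_2$ and $G$ are coprime, so they have no common zero nearby except possibly $(\nu_*,\varepsilon_*)$. For $\varepsilon\ne\varepsilon_*$ close to $\varepsilon_*$, the contribution to $n(\varepsilon)$ near $\nu_*$ is therefore the number of real zeros of $\Phi_1(\cdot,\varepsilon)$. This number has the parity of $\deg\Phi_1$. Summing over $\nu_*$ proves the claim.

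By connectedness, $n(\varepsilon)$ is even outside a discrete subset of $(0,\varepsilon_1)$. The total number of zeros of $\Phi(\cdot,\varepsilon)$ in $I$, with multiplicity, is odd. Hence, outside that subset, some zero of odd multiplicity has $G\ne0$. $\square$

*Proof of Theorem 1.3.* Fix a small $\varepsilon$ and a zero $\nu_1$ as in Lemma 7.1. Choose $\nu^-<\nu_1<\nu^+$ close to $\nu_1$, and then $\tau>0$ small. We can arrange that on the set
$$\mathcal Q=\{(\nu,c):\nu^-\le\nu\le\nu^+,\ |c-\hat c(\nu,\varepsilon)|\le\tau\}$$
the following hold:

- $\operatorname{Re}Z$ has opposite strict signs on the two sides $\nu=\nu^\pm$;
- $\operatorname{Im}Z$ has opposite strict signs on the two sides $c=\hat c\pm\tau$;
- $Z(j\nu,c,\varepsilon)\ne0$ for all $j\ge2$.

The last property uses Lemma 2.2(2), which leaves only finitely many $j$ to be checked.

Use case (P) of Section 6 with $\omega=\nu/T_\varepsilon$, and put
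$$\chi=s(e^{i\omega t}+e^{-i\omega t})+\chi^\perp ,$$
where $\chi^\perp$ is supported in $|j|\ge2$. The multipliers in (6.2) with $|j|\ge2$ are bounded away from zero, uniformly on $\mathcal Q$. For small $s>0$, the uniform contraction principle gives a real $\chi^\perp=O(s^2)$ such that $\mathcal F(\chi)_j=0$ for $|j|\ge2$. It depends continuously on $(\nu,c)$.

By reality, only the equation $\mathcal F(\chi)_1=0$ remains. After division by $s$ and by a continuous nonzero factor, it takes the form
$$Z(\nu,c,\varepsilon)+O(s)=0 ,$$
where the error is continuous and uniform on $\mathcal Q$. For small $s$ the two sign conditions persist, so the Poincaré–Miranda theorem gives a solution in $\mathcal Q$. We obtain a positive periodic solution of (1.1)–(1.4) with $B=S(M)$ and $\delta=\delta(\chi)$.

The first Fourier coefficient of $L$ is $s\mathcal L(i\omega)/P(0)+O(s^2)$. By Lemma 4.3, $\mathcal L(i\omega)$ is a nonzero multiple of $1+Re^{-i\nu_0}+o(1)$, and $1+Re^{-i\nu_0}\neq0$. So this coefficient does not vanish when $\varepsilon$, $\mathcal Q$ and $s$ are small. Thus $L$ has minimal period $2\pi T_\varepsilon/\nu$.

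Finally, let $\varepsilon\to0$ through values allowed by Lemma 7.1, and choose $\mathcal Q$ and $s$ sufficiently small at each step. Then $B\to\infty$, $(\nu,c)\to(\nu_0,c_0)$ and $T_\varepsilon=(1+o(1))(\log B)/(2\alpha)$. This gives the asserted period, and (5.1) gives $\delta/\delta_H\to1$. $\square$
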